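\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\norm}[1]{\|#1\|}

\title{\bf\Large A Short Proof of Stability in the Inverse Source Problem\\ for Biot's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellassoued and Yamamoto proved that the spatial factors of a body force in Biot's system depend H\"older continuously on the displacements observed near the boundary. We give a short, self-contained proof for the same coefficients and the same observation time. It rests on one inequality with a time-independent Gaussian weight, which we derive by integration by parts and Gronwall's lemma and apply once. The resulting stability is Lipschitz and needs no a priori bounds.
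\end{abstract}

\section{Introduction}

Biot's theory \cite{Biot} describes waves in a porous solid filled with a fluid by two displacement fields: $\uu^s$ for the solid and $\uu^f$ for the fluid. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. Put $Q=\Omega\times(-T,T)$ and $\Sigma=\Gamma\times(-T,T)$. The pair $\uu=(\uu^s,\uu^f)$ solves
\begin{equation}\label{biot}
\begin{aligned}
\varrho_{11}\p_t^2\uu^s+\varrho_{12}\p_t^2\uu^f-\Delta_{\mu,\lambda}\uu^s-\nabla(\mathrm q\dive\uu^f)&=F_1,\\
\varrho_{21}\p_t^2\uu^s+\varrho_{22}\p_t^2\uu^f-\nabla(\mathrm q\dive\uu^s)-\nabla(\mathrm r\dive\uu^f)&=F_2
\end{aligned}
\qquad\text{in }Q,
\end{equation}
together with
\begin{equation}\label{ibc}
\uu^s=0,\quad \uu^f\cdot\nu=0\quad\text{on }\Sigma,\qquad
\uu(\cdot,0)=\p_t\uu(\cdot,0)=0\quad\text{in }\Omega.
\end{equation}
The coefficients depend only on $x$, we have $\varrho_{21}=\varrho_{12}$, and
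\[
\Delta_{\mu,\lambda}\vv=\mu\Delta\vv+(\mu+\lambda)\nabla\dive\vv+(\dive\vv)\nabla\lambda+\big(\nabla\vv+(\nabla\vv)^T\big)\nabla\mu .
\]
We abbreviate \eqref{biot} to $M\p_t^2\uu-\mathscr A\uu=F$, where $M=(\varrho_{ij})_{1\le i,j\le2}$. The force has the form
\begin{equation}\label{source}
F_\ell(x,t)=p_\ell(x)R_\ell(x,t),\qquad p_\ell\in H^2(\Omega),\qquad
\p_t^2R_\ell,\ \nabla\p_t^2R_\ell\in L^\infty(Q),\qquad \ell=1,2,
\end{equation}
with $p_\ell$ real-valued and $R_\ell$ taking values in $\R^3$.

\subsection{Inverse problem}

Let $\omega$ be the intersection of $\Omega$ with an open neighborhood of $\Gamma$, and let $\omega_T=\omega\times(-T,T)$. The coefficients and $R_1,R_2$ are known. The problem is to recover $p_1,p_2$ from the restriction of $\uu$ to $\omega_T$.

Problems of this kind are treated by the method of Bukhgeim and Klibanov \cite{BK}: differentiation in time moves the unknown into the initial data, where a Carleman estimate controls it. The passage to Lipschitz bounds by means of energy estimates appears in Klibanov and Malinsky \cite{KM} and Imanuvilov and Yamamoto \cite{IY1}; see also \cite{BBE}. Huang, Imanuvilov and Yamamoto \cite{HIY} shortened this argument for scalar equations, taking the Carleman estimate as known.

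For Biot's system, H\"older stability is the main result of Bellassoued and Yamamoto \cite[Theorem 1.2]{BY}. Related models are studied in \cite{BR,BTX}, but we know of no other proof of that theorem. The proof in \cite{BY} quotes a scalar Carleman estimate whose weight has two parameters, and derives from it four successive estimates for systems. It applies the last one to both $\p_t^2\uu$ and $\p_t^3\uu$, takes traces at $t=0$, and controls a remainder by an a priori bound. We keep two of its ideas. One is the reduction by divergence and curl, used earlier for the Lam\'e system \cite{INY}. The other is the recovery of $p_\ell$ from a first-order equation, as in \cite{IY2}.

We use instead the one-parameter weight $\exp\tau(|x-x_0|^2-\beta t^2)$. This weight is classical \cite{LRS,KT}. For variable speeds it is used by Baudouin, de Buhan, Ervedoza and Osses \cite{BBEO} and by Baudouin, Imba, Mercado and Osses \cite{BIMO}, and Lemma \ref{Lcar} below is an estimate of their type.

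Two observations make the present proof short. First, after division by the squared speed, a single multiplier of Rellich--Morawetz type gives the scalar estimate in three identities, for every $\beta$ allowed in \cite{BY}. No second parameter or pseudoconvexity theory is needed. Second, this estimate implies an inequality for Biot's system with a purely spatial weight and no remainder (Theorem \ref{Tbiot}). That inequality is applied to one function, with one value of $\tau$. Every weighted estimate that we use is proved here.

\subsection{Notations and statement of main results}

The hypotheses are those of \cite{BY}. Fix $x_0\in\R^3\setminus\overline\Omega$, $m>0$ and $\theta\in(0,1)$. Write
\[
y=x-x_0,\qquad \vartheta=|y|^2,\qquad d^2=\min_{\overline\Omega}\vartheta,\qquad D^2=\max_{\overline\Omega}\vartheta,\qquad D_0^2=D^2-d^2 .
\]
Let $\mathscr C(m,\theta)$ be the set of positive functions $c\in\mathcal C^2(\overline\Omega)$ with
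\begin{equation}\label{class}
\norm{c}_{\mathcal C^2(\overline\Omega)}\le m\quad(\text{so that }|\nabla c|\le m),\qquad
\frac{y\cdot\nabla c}{2c}\le1-\theta .
\end{equation}

\noindent\textbf{Assumption A.1.} The coefficients $\varrho_{ij},\mu,\lambda,\mathrm q,\mathrm r$ belong to $\mathcal C^2(\overline\Omega)$. The functions $\varrho_{11}$, $\varrho_{22}$, $\varrho:=\det M$, $\mu$, $\lambda+\mu$, $\mathrm q$, $\mathrm r$ and $\lambda\mathrm r-\mathrm q^2$ are positive on $\overline\Omega$.

\medskip\noindent\textbf{Assumption A.2.} The eigenvalues $\mu_2,\mu_3$ of
\[
A=(a_{ij})=M^{-1}\begin{pmatrix}2\mu+\lambda&\mathrm q\\ \mathrm q&\mathrm r\end{pmatrix}
\]
are distinct at every point of $\overline\Omega$. They belong to $\mathscr C(m,\theta)$, and so does $\mu_1:=\varrho^{-1}\varrho_{22}\mu$.

\medskip\noindent\textbf{Assumption A.3.} We have $\uu\in H^5(Q)$ and $\norm{\uu}_{H^5(Q)}\le M_0$.

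\medskip
Let $c_0>0$ be a common lower bound of $\mu_1,\mu_2,\mu_3$. Suppose that $\beta>0$ and $T$ satisfy
\begin{equation}\label{beta}
\beta+\frac{mD_0}{\sqrt{c_0}}\sqrt\beta<\theta c_0,\qquad T>T_0:=\frac{D_0}{\sqrt\beta}.
\end{equation}
Finally, let $\Phi_\ell=R_\ell(\cdot,0)$ satisfy
\begin{equation}\label{Phi}
\Phi_\ell\cdot y\ne0\quad\text{on }\overline\Omega,\qquad \ell=1,2.
\end{equation}
It is understood throughout that $\Phi_\ell$ and $\dive\Phi_\ell$ are Lipschitz. The same regularity is used tacitly in \cite{BY}; see Remark \ref{Rreg}.

\begin{theo}[Stability]\label{Tmain}
Assume A.1, A.2, \eqref{beta} and \eqref{Phi}. There is a constant $C$, independent of $p_1,p_2$ and $\uu$, such that every solution $\uu\in H^5(Q)$ of \eqref{biot}--\eqref{source} satisfies
\begin{equation}\label{lip}
\norm{p_1}_{H^1(\Omega)}^2+\norm{p_2}_{H^1(\Omega)}^2\le C\norm{\p_t^2\uu}_{H^2(\omega_T)}^2 .
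\end{equation}
\end{theo}

Put $\mathcal E_\omega(\uu)=\sum_{j=2}^3\norm{\p_t^j\uu}^2_{H^2(\omega_T)}$. Under A.3, the right-hand side of \eqref{lip} is at most $C\min\{\mathcal E_\omega(\uu),M_0^2\}$. This gives the theorem of Bellassoued and Yamamoto, with any exponent.

\begin{coro}
If A.3 also holds, then for every $\kappa\in(0,1]$,
\[
\norm{p_1}_{H^1(\Omega)}^2+\norm{p_2}_{H^1(\Omega)}^2\le CM_0^{2(1-\kappa)}\,\mathcal E_\omega(\uu)^\kappa .
\]
\end{coro}

The remaining hypotheses of \cite{BY} are not needed. These are the inequality $c_0d^2>\beta D^2$, the bounds on $\p_t^3R_\ell$, $\nabla\p_t^3R_\ell$ and $\norm{p_\ell}_{H^2}$, and the vanishing of $p_\ell$ and $\nabla p_\ell$ on $\Gamma$.

\begin{rema}\label{Rreg}
The statement in \cite{BY} does not specify the regularity of $\Phi_\ell$. Its proof uses $\Phi_\ell\in\mathcal C^1(\overline\Omega)$ to apply Lemma 3.3 of that paper, and $\nabla\dive\Phi_\ell\in L^\infty(\Omega)$ in its inequality (3.25). Our convention asks for no more than this.

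Some regularity is indispensable. Take a nonzero smooth field $\ff=b(|x-x_1|^2)\,k\times(x-x_1)$ supported in $\Omega\setminus\overline\omega$, with $k$ not parallel to $x_1-x_0$. Then $\dive\ff=0$, and $\ff\cdot y\ne0$ almost everywhere on $\{\ff\neq0\}$. Let $p_\ell=\varrho_{\ell2}\,\ff\cdot y$. Let $R_\ell=\ff/(\ff\cdot y)$ where $\ff\cdot y\neq0$, and $R_\ell=y$ elsewhere. Then \eqref{Phi} holds, yet the solution $\uu=(0,t^2\ff/2)$ vanishes in $\omega_T$.
\end{rema}

Section 2 proves the weighted inequality for Biot's system, and Section 3 deduces Theorem \ref{Tmain}. Constants $C$ may change from line to line. They never depend on $\tau$ or on the functions being estimated, and neither does the threshold implicit in the words ``for large $\tau$''.

\section{Weighted estimate for Biot's system}

Let $\psi(x,t)=\vartheta(x)-\beta t^2$. By \eqref{beta}, we can fix $\eta\in(0,d^2/2)$ so small that $D_1=(D_0^2+2\eta)^{1/2}$ satisfies
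\[
D_1<\sqrt\beta\,T,\qquad \delta:=\theta-\frac\beta{c_0}-\frac{mD_1\sqrt\beta}{c_0^{3/2}}>0 .
\]
On the set $Q_\eta=\{(x,t)\in\Omega\times\R:\ \psi\ge d^2-2\eta\}$ we have
\begin{equation}\label{tbound}
\sqrt\beta\,|t|\le\min\{D_1,|y|\}.
\end{equation}
In particular $Q_\eta\subset Q$. We say that a function on $Q$ \emph{vanishes near $\Sigma$} if it is zero for $x$ outside some compact subset of $\Omega$. The aim of this section is the following inequality.

\begin{theo}\label{Tbiot}
Assume A.1, A.2 and \eqref{beta}. Let $\vv=(\vv^s,\vv^f)\in H^3(Q)$ vanish near $\Sigma$, and put $G=(G_1,G_2)=M\p_t^2\vv-\mathscr A\vv$. Then, for large $\tau$,
\[
\int_\Omega e^{\tau\vartheta}\big(|\nabla\dive\vv^s(x,0)|^2+|\nabla\dive\vv^f(x,0)|^2\big)dx
\le C\int_Qe^{\tau\vartheta}\big(|G|^2+|\nabla G|^2\big)dxdt .
\]
\end{theo}

We first treat wave equations that are coupled only through lower-order terms.

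\subsection{Weighted estimate for a hyperbolic system}

\begin{lemm}\label{Lcar}
Let $c\in\mathscr C(m,\theta)$ with $c\ge c_0$, and let $z\in H^2(Q)$ be supported in a compact subset of $Q_\eta$. Then, for large $\tau$,
\[
\tau\int_Qe^{\tau\psi}\big(|\nabla_{x,t}z|^2+\tau^2z^2\big)dxdt\le C\int_Qe^{\tau\psi}|\p_t^2z-c\Delta z|^2dxdt .
\]
\end{lemm}

\begin{proof}
Set
\[
a=\frac1c,\qquad \sigma=\frac{\beta|t|\,|\nabla a|}{\sqrt a},\qquad g=|y|^2-a\beta^2t^2,\qquad X=y\cdot\nabla+a\beta t\,\p_t .
\]
Since $|\nabla a|/\sqrt a=|\nabla c|\,c^{-3/2}$, conditions \eqref{class} and \eqref{tbound} give
\begin{equation}\label{signs}
a\beta+\sigma\le\theta-\delta,\qquad g\ge0,\qquad \frac{y\cdot\nabla a}{2a}\ge\theta-1\qquad\text{on }Q_\eta .
\end{equation}
Put $w=e^{\tau\psi/2}z$ and
\[
Lw=a\p_t^2w-\Delta w-\tau^2gw,\qquad Nw=Xw+\frac{1+\theta}2\,w .
\]
We have $e^{\tau\psi/2}(a\p_t^2-\Delta)z=a(\p_t+\tau\beta t)^2w-(\nabla-\tau y)^2w$. Expanding the squares yields
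\begin{equation}\label{conj}
Lw+2\tau Nw=a\,e^{\tau\psi/2}(\p_t^2z-c\Delta z)-\tau(2-\theta+a\beta)w .
\end{equation}

We compute $\int_QLw\,Nw$ by parts, using the rules
\[
\nabla Xw=X\nabla w+\nabla w+\beta t\,\p_tw\,\nabla a,\qquad
\p_tXw=X\p_tw+a\beta\,\p_tw,\qquad
\int_QXh=-\int_Q(3+a\beta)h,
\]
the last for compactly supported $h\in W^{1,1}(Q)$. The three terms of $L$ give
\begin{align*}
\int_Qa\,\p_t^2w\,Nw&=\int_Q\Big(1-\frac{\theta+a\beta}2+\frac{y\cdot\nabla a}{2a}\Big)a|\p_tw|^2,\\
-\int_Q\Delta w\,Nw&=\int_Q\Big(\frac{\theta-a\beta}2|\nabla w|^2+\beta t\,\p_tw\,\nabla a\cdot\nabla w\Big),\\
-\int_Qgw\,Nw&=\frac12\int_Q\big(Xg+(2-\theta+a\beta)g\big)w^2 .
\end{align*}
Now use \eqref{signs}. The bracket in the first line is at least $(\theta-a\beta)/2$. The mixed term in the second line has modulus at most $\frac\sigma2(a|\p_tw|^2+|\nabla w|^2)$. In the third line, $(2-\theta+a\beta)g\ge0$, and $\sqrt a\,\beta|t|\le|y|$ gives
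\[
\tfrac12Xg=|y|^2-a^2\beta^3t^2-\tfrac12\beta^2t^2\,y\cdot\nabla a\ \ge\ (1-a\beta-\sigma)|y|^2\ \ge\ (1-\theta)d^2 .
\]
Therefore
\[
\frac\delta2\int_Q\big(a|\p_tw|^2+|\nabla w|^2\big)+(1-\theta)d^2\tau^2\int_Qw^2
\le\int_QLw\,Nw\le\frac1{8\tau}\int_Q(Lw+2\tau Nw)^2 .
\]
By \eqref{conj}, the right-hand side is at most $C\tau^{-1}\int_Qe^{\tau\psi}|\p_t^2z-c\Delta z|^2+C\tau\int_Qw^2$. The last term is absorbed for large $\tau$. The lemma follows, because $e^{\tau\psi/2}|\nabla_{x,t}z|\le|\nabla_{x,t}w|+C\tau|w|$.
\end{proof}

The next lemma removes the time variable from the weight.

\begin{lemm}\label{Lobs}
Let $c_1,\dots,c_n\in\mathscr C(m,\theta)$ with $c_j\ge c_0$, and fix $K>0$. Suppose that $z=(z_1,\dots,z_n)\in H^2(Q)$ vanishes near $\Sigma$, that $f\in L^2(Q)$, and that
\begin{equation}\label{ineq}
|\p_t^2z_j-c_j\Delta z_j|\le K\big(|z|+|\nabla z|+|f|\big)\quad\text{in }Q,\qquad j=1,\dots,n .
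\end{equation}
Then, for large $\tau$,
\[
\int_\Omega e^{\tau\vartheta}\big(|z(x,0)|^2+|\nabla z(x,0)|^2\big)dx\le C\int_Qe^{\tau\vartheta}f^2\,dxdt .
\]
\end{lemm}

\begin{proof}
For $\tau\ge0$ put
\[
H=|z|^2+\sum_j\big(c_j^{-1}|\p_tz_j|^2+|\nabla z_j|^2\big),\qquad
E_\tau(t)=\int_\Omega e^{\tau\vartheta}H(x,t)\,dx,\qquad J_\tau=\int_Qe^{\tau\vartheta}f^2 .
\]
The function $E_\tau$ is absolutely continuous, and
\[
E_\tau'=2\sum_j\int_\Omega e^{\tau\vartheta}\,\p_tz_j\,\big(z_j+c_j^{-1}\p_t^2z_j-\Delta z_j-2\tau\,y\cdot\nabla z_j\big)dx .
\]
Hence $|E_\tau'|\le C(1+\tau)E_\tau+C\int_\Omega e^{\tau\vartheta}f^2dx$ by \eqref{ineq}, and Gronwall's lemma gives
\begin{equation}\label{gron}
E_\tau(t)\le e^{C(1+\tau)|t-t'|}\big(E_\tau(t')+CJ_\tau\big),\qquad t,t'\in(-T,T).
\end{equation}
We use this twice. First take $\tau$ large and $t=0$, and average over $0<t'<1/\tau$, where $\exp(-\tau\beta t'^2)\ge e^{-\beta}$. This gives
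\begin{equation}\label{short}
E_\tau(0)\le C\tau\int_Qe^{\tau\psi}H+CJ_\tau .
\end{equation}
Next use \eqref{gron} for $E_0$, with $t'=0$. Since $\vartheta\ge d^2$,
\begin{equation}\label{long}
\int_QH\le C\big(E_0(0)+J_0\big)\le Ce^{-\tau d^2}\big(E_\tau(0)+J_\tau\big).
\end{equation}

Choose $\zeta\in\mathcal C^\infty(\R)$ equal to $0$ on $(-\infty,d^2-2\eta]$ and to $1$ on $[d^2-\eta,\infty)$. By \eqref{ineq},
\[
|(\p_t^2-c_j\Delta)(\zeta(\psi)z_j)|^2\le C(H+f^2).
\]
Lemma \ref{Lcar}, applied to each $\zeta(\psi)z_j$, thus bounds the integral of $\tau e^{\tau\psi}H$ over $\{\psi>d^2-\eta\}$. Adding the integral over the rest of $Q$, and using $\psi\le\vartheta$, we get
\[
\tau\int_Qe^{\tau\psi}H\le C\int_Qe^{\tau\psi}H+CJ_\tau+\tau e^{\tau(d^2-\eta)}\int_QH .
\]
The first term on the right is absorbed for large $\tau$. Then \eqref{short} and \eqref{long} give
\[
E_\tau(0)\le CJ_\tau+C\tau e^{-\eta\tau}\big(E_\tau(0)+J_\tau\big).
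\]
Since $\tau e^{-\eta\tau}\to0$, we conclude that $E_\tau(0)\le CJ_\tau$ for large $\tau$.
\end{proof}

\subsection{Proof of the weighted estimate for Biot's system}

Put $\xi=(\xi_1,\xi_2)^T=(\dive\vv^s,\dive\vv^f)^T$, $\ww=\curl\vv^s$ and $Y=(\vv^s,\ww,\xi)$. Write $U\equiv V$ when
\[
|U-V|\le C\big(|Y|+|\nabla Y|+|G|+|\nabla G|\big)\quad\text{almost everywhere in }Q .
\]
For example, $\Delta\vv^s=\nabla\xi_1-\curl\ww\equiv0$. Call a vector field $S$ \emph{negligible} if $S\equiv0$, $\dive S\equiv0$ and $\curl S\equiv0$. This property is preserved by sums and by multiplication by fixed functions in $\mathcal C^1(\overline\Omega)$.

The fields $G_\ell$, $\xi_\ell\nabla\lambda$, $\xi_\ell\nabla\mathrm q$ and $\xi_\ell\nabla\mathrm r$ are negligible, because the coefficients are $\mathcal C^2$. The only other lower-order term of the system is $S=\sum_j\p_j\mu\,(\p_j\vv^s+\nabla v_j^s)$. It is negligible too, since
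\[
\dive S\equiv\nabla\mu\cdot(\nabla\xi_1+\Delta\vv^s)\equiv0,\qquad
\curl S\equiv(\nabla\mu\cdot\nabla)\ww\equiv0 .
\]
Thus $\p_t^2\vv=M^{-1}(\mathscr A\vv+G)$ reads
\begin{align*}
\p_t^2\vv^s&=a_{11}\nabla\xi_1+a_{12}\nabla\xi_2-\mu_1\curl\ww+S_1,\\
\p_t^2\vv^f&=a_{21}\nabla\xi_1+a_{22}\nabla\xi_2+\varrho^{-1}\varrho_{12}\,\mu\curl\ww+S_2,
\end{align*}
with $S_1,S_2$ negligible. The first line, its curl, and the divergences of both lines give, respectively,
\[
\p_t^2\vv^s\equiv0\equiv\mu_1\Delta\vv^s,\qquad
\p_t^2\ww\equiv-\mu_1\curl\curl\ww=\mu_1\Delta\ww,\qquad
\p_t^2\xi\equiv A\Delta\xi .
\]

To decouple the last relation, set $\xi^{(2)}=(A-\mu_3I)\xi$ and $\xi^{(3)}=(A-\mu_2I)\xi$. The matrices $A-\mu_jI$ are $\mathcal C^2$, and their product is zero by the Cayley--Hamilton theorem. Hence
\[
\p_t^2\xi^{(2)}\equiv(A-\mu_3I)A\Delta\xi=\mu_2(A-\mu_3I)\Delta\xi\equiv\mu_2\Delta\xi^{(2)},
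\]
and likewise $\p_t^2\xi^{(3)}\equiv\mu_3\Delta\xi^{(3)}$.

Let $z=(\vv^s,\ww,\xi^{(2)},\xi^{(3)})$. It lies in $H^2(Q)$ and vanishes near $\Sigma$. Since $\xi=(\xi^{(2)}-\xi^{(3)})/(\mu_2-\mu_3)$, we have $|Y|+|\nabla Y|\le C(|z|+|\nabla z|)$. So $z$ satisfies \eqref{ineq} with $f=|G|+|\nabla G|$, and Lemma \ref{Lobs} proves Theorem \ref{Tbiot}.\qed

\section{Proof of Theorem \ref{Tmain}}

\subsection{Preliminary estimate}

The following standard inequality is the source of the large factor in the final absorption.

\begin{lemm}\label{Ltr}
Assume \eqref{Phi}. For $h\in H_0^1(\Omega)$, $\ell=1,2$ and large $\tau$,
\[
\tau^2\int_\Omega e^{\tau\vartheta}h^2dx\le C\int_\Omega e^{\tau\vartheta}|\Phi_\ell\cdot\nabla h|^2dx .
\]
\end{lemm}

\begin{proof}
The integral of $\dive(e^{\tau\vartheta}h^2\Phi_\ell)$ is zero, that is,
\[
\int_\Omega e^{\tau\vartheta}(2\tau\,\Phi_\ell\cdot y+\dive\Phi_\ell)h^2dx=-2\int_\Omega e^{\tau\vartheta}h\,\Phi_\ell\cdot\nabla h\,dx .
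\]
On the compact connected set $\overline\Omega$, the function $\Phi_\ell\cdot y$ has one sign and is bounded away from zero. For large $\tau$, the left-hand side therefore has modulus at least $C^{-1}\tau\int_\Omega e^{\tau\vartheta}h^2dx$. Apply the Cauchy--Schwarz inequality on the right.
\end{proof}

\subsection{Completion of the proof}

Since $\uu(\cdot,0)=0$, system \eqref{biot} at $t=0$ reduces to
\begin{equation}\label{t0}
p_\ell\Phi_\ell=\varrho_{\ell1}\,\p_t^2\uu^s(\cdot,0)+\varrho_{\ell2}\,\p_t^2\uu^f(\cdot,0),\qquad\ell=1,2 .
\end{equation}
Take the scalar product with the Lipschitz field $\Phi_\ell/|\Phi_\ell|^2$. The trace inequality in $t$ then gives
\begin{equation}\label{inomega}
\norm{p_\ell}_{H^1(\omega)}\le C\norm{\p_t^2\uu(\cdot,0)}_{H^1(\omega)}\le C\norm{\p_t^2\uu}_{H^2(\omega_T)} .
\end{equation}

To treat the rest of $\Omega$, fix $\chi\in\mathcal C_0^\infty(\Omega)$ equal to $1$ near the compact set $\Omega\setminus\omega$. Put
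\[
\vv=\chi\,\p_t^2\uu\in H^3(Q),\qquad \tilde p_\ell=\chi p_\ell,\qquad
P_\ell=(\tilde p_\ell,\nabla\tilde p_\ell)\in H_0^1(\Omega)^4,\qquad P=(P_1,P_2).
\]
Then
\[
M\p_t^2\vv-\mathscr A\vv=\big(\tilde p_1\p_t^2R_1,\ \tilde p_2\p_t^2R_2\big)-[\mathscr A,\chi]\,\p_t^2\uu .
\]
The commutator is a first-order operator whose coefficients are $\mathcal C^1$ and supported in $\omega$. Let $W=|\nabla\dive\vv^s(\cdot,0)|+|\nabla\dive\vv^f(\cdot,0)|$. Theorem \ref{Tbiot} and \eqref{source} give
\begin{equation}\label{W}
\int_\Omega e^{\tau\vartheta}W^2dx\le C\int_\Omega e^{\tau\vartheta}|P|^2dx+Ce^{\tau D^2}\norm{\p_t^2\uu}^2_{H^2(\omega_T)} .
\end{equation}

Multiplying \eqref{t0} by $\chi$, we get $(\tilde p_1\Phi_1,\tilde p_2\Phi_2)=M\vv(\cdot,0)$. This shows first that $|\vv(\cdot,0)|+|\nabla\vv(\cdot,0)|\le C|P|$, and then, as $M$ is $\mathcal C^2$, that $|\nabla\dive(\tilde p_\ell\Phi_\ell)|\le C(W+|P|)$. On the other hand,
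\[
\Phi_\ell\cdot\nabla\p_k\tilde p_\ell=\p_k\dive(\tilde p_\ell\Phi_\ell)-\p_k\Phi_\ell\cdot\nabla\tilde p_\ell-\p_k(\tilde p_\ell\dive\Phi_\ell),\qquad k=1,2,3,
\]
and $|\Phi_\ell\cdot\nabla\tilde p_\ell|\le C|P|$. Hence $|(\Phi_\ell\cdot\nabla)P_\ell|\le C(W+|P|)$. Applying Lemma \ref{Ltr} to each component of $P_\ell$ and using \eqref{W}, we obtain
\[
\tau^2\int_\Omega e^{\tau\vartheta}|P|^2dx\le C\int_\Omega e^{\tau\vartheta}|P|^2dx+Ce^{\tau D^2}\norm{\p_t^2\uu}^2_{H^2(\omega_T)} .
\]
Fix one large $\tau$ with $\tau^2\ge2C$. It follows that $\norm{\chi p_\ell}_{H^1(\Omega)}\le C\norm{\p_t^2\uu}_{H^2(\omega_T)}$. Since $\chi=1$ near $\Omega\setminus\omega$, this and \eqref{inomega} prove \eqref{lip}.\qed

\begin{thebibliography}{99}

\bibitem{BBE} L. Baudouin, M. de Buhan and S. Ervedoza: \emph{Global Carleman estimates for waves and applications}, Comm. Partial Differential Equations 38 (2013), 823--859.

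\bibitem{BBEO} L. Baudouin, M. de Buhan, S. Ervedoza and A. Osses: \emph{Carleman-based reconstruction algorithm for waves}, SIAM J. Numer. Anal. 59 (2021), 998--1039.

\bibitem{BIMO} L. Baudouin, A. Imba, A. Mercado and A. Osses: \emph{Lipschitz stability of an inverse problem of transmission waves with variable jumps}, arXiv:2409.06260.

\bibitem{BR} M. Bellassoued and B. Riahi: \emph{Carleman estimate for Biot consolidation system in poro-elasticity and application to inverse problems}, arXiv:1506.02150.

\bibitem{BY} M. Bellassoued and M. Yamamoto: \emph{Carleman estimate and inverse source problem for Biot's equations describing wave propagation in porous media}, Inverse Problems 29 (2013), 115002. Numbering refers to arXiv:1304.5695.

\bibitem{Biot} M. A. Biot: \emph{Theory of propagation of elastic waves in a fluid-saturated porous solid. I. Low-frequency range}, J. Acoust. Soc. Amer. 28 (1956), 168--178.

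\bibitem{BTX} E. Bonnetier, F. Triki and Q. Xue: \emph{An inverse problem for an electroseismic model describing the coupling phenomenon of electromagnetic and seismic waves}, arXiv:1804.00878.

\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov: \emph{Global uniqueness of a class of multidimensional inverse problems}, Soviet Math. Dokl. 24 (1981), 244--247.

\bibitem{HIY} X. Huang, O. Yu. Imanuvilov and M. Yamamoto: \emph{Stability for inverse source problems by Carleman estimates}, Inverse Problems 36 (2020); arXiv:1912.10484.

\bibitem{INY} M. Ikehata, G. Nakamura and M. Yamamoto: \emph{Uniqueness in inverse problems for the isotropic Lam\'e system}, J. Math. Sci. Univ. Tokyo 5 (1998), 627--692.

\bibitem{IY1} O. Yu. Imanuvilov and M. Yamamoto: \emph{Global Lipschitz stability in an inverse hyperbolic problem by interior observations}, Inverse Problems 17 (2001), 717--728.

\bibitem{IY2} O. Yu. Imanuvilov and M. Yamamoto: \emph{Determination of a coefficient in an acoustic equation with a single measurement}, Inverse Problems 19 (2003), 157--171.

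\bibitem{KM} M. V. Klibanov and J. Malinsky: \emph{Newton--Kantorovich method for three-dimensional potential inverse scattering problem and stability of the hyperbolic Cauchy problem with time-dependent data}, Inverse Problems 7 (1991), 577--595.

\bibitem{KT} M. V. Klibanov and A. Timonov: \emph{Carleman Estimates for Coefficient Inverse Problems and Numerical Applications}, VSP, Utrecht (2004).

\bibitem{LRS} M. M. Lavrent'ev, V. G. Romanov and S. P. Shishatskii: \emph{Ill-posed Problems of Mathematical Physics and Analysis}, American Mathematical Society, Providence (1986).

\end{thebibliography}
\end{document}
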